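# The Price of Eliminating the States in Nonlinear Model Predictive Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvers such as PANOC eliminate the states from an optimal control problem (single shooting) and access the remaining cost through its values and derivatives. We determine how the number of evaluations required by *any* such solver grows with the horizon $N$. The setting is minimum-energy control of a weakly nonlinear, time-varying perturbation of a hyperbolic linear plant. The number of evaluations is bounded if the plant is stable, polynomial if its unstable eigenvalues have distinct moduli, and $e^{\Theta(N)}$ otherwise. In particular, one unstable oscillatory mode defeats every randomized single-shooting method, even with exact derivatives of all orders. Yet every problem considered has a unique stationary point, and multiple shooting solves it to accuracy $\varepsilon$ in $O(\log 1/\varepsilon)$ sweeps, independently of $N$. The exponential bound extends to arbitrary quadratic state costs when evaluations have relative accuracy $e^{-cN}$.

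## I. Introduction

The design of a solver for nonlinear model predictive control (NMPC) begins with a choice. Multiple shooting [1], [2] keeps the states as variables. Single shooting eliminates them by simulation and passes a function of the inputs to an optimization routine. PANOC [3] and its successors [4] follow the second route, which leads to very simple code. Their Newton-type directions are meant to compensate for the ill-conditioning that the elimination creates.

Practitioners have long held that single shooting should be avoided for unstable plants. Whether this is a defect of particular algorithms or of the formulation has, to the best of our knowledge, remained open.

### A. Framework and motivation

Existing comparisons do not decide the question. The generalized Gauss–Newton versions of the two approaches have the same local rate [5]. With exact Hessians both converge quadratically, and either can have the better constant [6]. Bounds on the Lipschitz constants of the single-shooting cost grow exponentially with the horizon [7]. Large constants alone are no obstruction, however: for a linear plant, one Newton step solves the problem regardless of instability. Recent systematic comparisons are numerical [8].

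We therefore study oracle complexity in the sense of [9]. We count evaluations of the single-shooting cost and its derivatives, and allow unlimited computation between them. We work with nearly linear plants, for which neither spurious local minima nor lack of stabilizability can be the source of difficulty.

### B. Contributions and related works

Our main result, Theorem II.1, classifies the complexity of single shooting by the spectrum of the linear part. It has two new components.

1. If two unstable eigenvalues share a modulus, every algorithm needs exponentially many evaluations. This holds even if the zero input is exponentially close to the solution and the second derivatives of the dynamics are exponentially small. No choice of directions or line search in PANOC can avoid it.
2. If the $k$ unstable eigenvalues have distinct moduli, $O(N^k)$ first-order evaluations suffice despite exponential ill-conditioning. For $k=1$ this is optimal.

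The lower bounds concern methods that do not see the intermediate states. They do not apply to methods that use feedback during the simulation, such as differential dynamic programming.

Several ingredients come from earlier work. Hiding a long path is the classical route to lower bounds for fixed points and local minima [10], [11]; here the path must be realized by uniformly well-behaved stages. The opposition between dominated splittings and directions that small perturbations can mix is familiar from smooth dynamics [12]. Nested bisection is used for monotone fixed points in [13]. The multiple-shooting bound is a standard consequence of uniform regularity (cf. [14], [15]), and we prove it for completeness.

Section II states the main result. Section III contains the algorithms and Section IV the lower bounds.

## II. Problem Formulation

Consider

$$
\begin{aligned}
\text{minimize}\quad&\tfrac12\sum_{n=0}^{N-1}\big(x_n^\top Qx_n+|u_n|^2\big)+\tfrac12x_N^\top Px_N\\
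\text{subject to}\quad&x_0=\bar x,\qquad x_{n+1}=f_n(x_n)+Bu_n,
\end{aligned}\tag{1}
$$

where $x_n\in\mathbb R^d$, $Q\succeq0$, $P\succ0$ and $f_n(x)=Ax+e_n(x)$. We write $|\cdot|$ for the Euclidean norm, also of stacked sequences, and for induced norms.

Throughout, $(A,B)$ is stabilizable, $A$ has no eigenvalue on the unit circle, and $N>d$. Let $k$ be the number of eigenvalues of modulus greater than one. Eigenvalues are always counted with multiplicity.

The class $\mathcal P_N(\eta)$ consists of all problems (1) with $|\bar x|\le1$ and smooth $e_n$ satisfying

$$
e_n(0)=0,\qquad |De_n(x)|\le\eta,\qquad |D^2e_n(x)|\le\eta\qquad\text{for all }x .
$$

Let $F_n(u)$ be the state at time $n$ under the input sequence $u$. Let $\ell(u)$ be the resulting cost and $\ell^\star$ its minimum. An input is *$\varepsilon$-optimal* if $\ell(u)\le\ell^\star+\varepsilon$.

### A. Two ways of accessing the problem

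An algorithm knows $A,B,Q,P,\eta,N$ and $\bar x$. It learns about the $e_n$ in one of two ways.

- A **stage query** returns $f_n(x)$ and $Df_n(x)$ for chosen $n$ and $x$. A *sweep* consists of one such query per stage, and costs about as much as one gradient of $\ell$.
- A **single-shooting query** returns $\ell(u)$, $F_N(u)$ and all their derivatives of every order, at a chosen $u$ with $\|u\|_\infty\le R$.

The radius $R$ plays the role of an input bound, or of the compact enlargement of the feasible set considered in [3]. It can be arbitrarily large; see also Remark IV.4.

Let $T(N,\varepsilon)$ be the least number of single-shooting queries with which some randomized algorithm outputs an $\varepsilon$-optimal input, with probability at least $1/2$, on every problem in $\mathcal P_N(\eta)$.

**Theorem II.1 (Trichotomy).** *There are $\eta_0,R_0>0$, depending only on $(A,B,Q,P)$, such that the following holds for all $\eta\in(0,\eta_0]$, $R\ge R_0$ and $\varepsilon\in(0,1/2]$. For every problem in $\mathcal P_N(\eta)$, the cost $\ell$ has exactly one stationary point, and $O(\log1/\varepsilon)$ sweeps find an $\varepsilon$-optimal input, uniformly in $N$. If $Q=0$, then as $N\to\infty$ with the other parameters fixed:*

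1. *if $k=0$, then $T(N,\varepsilon)=O(1)$;*
2. *if $k\ge1$ and the unstable eigenvalues have distinct moduli, then $T(N,\varepsilon)$ is $\Omega(N)$ and $O(N^k)$;*
3. *otherwise, $T(N,\varepsilon)=e^{\Theta(N)}$.*

*Proof.* Combine Proposition III.2 with Theorems III.6, IV.2 and IV.3. ∎

The third case includes every $A$ with a nonreal unstable eigenvalue. It thus occurs on an open set of plants, already with two states and one input.

**Remark II.2 (Positive definite stage costs).** The case $Q=0$ meets the usual NMPC requirement of positive definite costs after a rotation in the sense of [16]. By hyperbolicity there is a symmetric $X$ with $A^\top XA-X\succ0$. Add $\delta(x_{n+1}^\top Xx_{n+1}-x_n^\top Xx_n)$ to the $n$-th stage cost, and subtract $\delta x_N^\top Xx_N$ from the terminal cost. For small $\delta$ and $\eta$, all these costs are uniformly positive definite, while $\ell$ changes by a known constant.

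## III. Upper Bounds

In this section $Q\succeq0$ is arbitrary. The positive constants $c,C$ depend only on $(A,B,Q,P)$ and may change from line to line. We decrease $\eta_0$ finitely many times.

### A. Well-conditioned coordinates

Let $\pi$ be the spectral projection of $A$ onto its unstable subspace $E$, let $A_u=A|_E$, and set

$$
\Gamma u=\sum_{n<N}A_u^{-n-1}\pi Bu_n .
$$

By stabilizability, $\Gamma$ maps some $k$-dimensional space $V$ of input sequences bijectively onto $E$. We can take $V$ supported on stages $0,\dots,d-1$ and independent of $N$. Let $\Pi$ be the orthogonal projection onto $V^\perp$. For $w=(x_1,\dots,x_N,u)$ define

$$
\mathcal Cw=(x_{n+1}-Ax_n-Bu_n)_{n=0}^{N-1},\qquad \Xi w=(\Pi u,\pi x_N),
$$

where $x_0$ is replaced by $0$.

Up to a constant, (1) asks to minimize $\frac12\langle w,Hw\rangle$ subject to $\mathcal Cw=b+e(w)$. Here $H$ is the block diagonal matrix of the weights, $b=(f_0(\bar x),0,\dots,0)$ and $e(w)=(0,e_1(x_1),\dots,e_{N-1}(x_{N-1}))$. We have $|b|\le C|\bar x|$ and

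$$
|e(w)|\le\eta|w|,\quad |De|\le\eta,\quad |D^2e|\le\eta,\quad |\Xi w|^2\le C\langle w,Hw\rangle.\tag{2}
$$

**Lemma III.1.** *The map $\mathcal L=(\mathcal C,\Xi)$ is invertible and $|\mathcal L^{-1}|\le C$.*

*Proof.* Let $\mathcal Cw=\nu$. Solving backward for the unstable component gives

$$
\pi x_n=A_u^{n-N}\pi x_N-\sum_{j=n}^{N-1}A_u^{n-j-1}\pi(Bu_j+\nu_j).\tag{3}
$$

At $n=0$ this yields $|\Gamma u|\le C|\mathcal Lw|$. Since $\Gamma$ is bounded and is injective on $V$, we obtain $|u|\le C|\mathcal Lw|$. Young's convolution inequality, applied to (3) and to the forward recursion for the stable component, gives the same bound for the states. The domain and codomain of $\mathcal L$ have equal dimension. ∎

### B. Multiple shooting

Write $\zeta=(w,\mu)$, with $\mu$ the multiplier of the dynamics. The optimality conditions read $\zeta=\Phi(\zeta)$, where

$$
\Phi(\zeta)=\mathcal K^{-1}\begin{pmatrix}De(w)^\top\mu\\ b+e(w)\end{pmatrix},\qquad
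\mathcal K=\begin{pmatrix}H&\mathcal C^\top\\ \mathcal C&0\end{pmatrix}.
$$

Iterating $\Phi$ is multiple shooting with a frozen Jacobian [15]. Each step takes one sweep and one banded linear solve.

**Proposition III.2.** *The function $\ell$ has a unique stationary point $u^\star$, its minimizer. The trajectory $w(u)$ of any input $u$ satisfies*

$$
|w(u)|\le C\big(|\bar x|+|\nabla\ell(u)|\big).\tag{4}
$$

*Moreover, $O(\log1/\varepsilon)$ sweeps produce an $\varepsilon$-optimal input.*

*Proof.* We first show $|\mathcal K^{-1}|\le C$. Let $\mathcal K(w,\mu)=(g,\nu)$ and write $w=w'+\mathcal L^{-1}(\nu,0)$. Then $\mathcal Cw'=0$ and $\langle w',Hw\rangle=\langle w',g\rangle$. Lemma III.1 and (2) give

$$
|w'|^2\le C\langle w',Hw'\rangle\le C|w'|(|g|+|\nu|).
$$

Hence $|w|\le C(|g|+|\nu|)$. The same bound for $\mu$ follows from $|\mu|^2=\langle g-Hw,\mathcal L^{-1}(\mu,0)\rangle$.

Given $u$, let $w=w(u)$ and let $\mu$ solve the adjoint recursion. Then $Hw+(\mathcal C-De(w))^\top\mu$ vanishes in the state rows and equals $\nabla\ell(u)$ in the input rows. Thus $|\zeta|\le C(|\bar x|+\eta|\zeta|+|\nabla\ell(u)|)$, which proves (4) for small $\eta$. It also follows that stationary points of $\ell$ correspond to fixed points of $\Phi$.

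Since $|\Phi(\zeta)|\le C(1+\eta|\zeta|)$, a ball of constant radius is invariant and contains all fixed points. On this ball $\Phi$ has Lipschitz constant $C\eta\le1/2$. The fixed point is therefore unique, and it gives the minimizer of the coercive function $\ell$. After $i$ steps from zero, $|w^i-w(u^\star)|\le C2^{-i}$.

Choose $K$ with $A+BK$ stable, and use one more sweep to simulate $\hat u_n=u_n^i+K(\hat x_n-x_n^i)$. The deviation of $\hat x$ from the optimal states $x^\star$ obeys a stable linear recursion. Its forcing has norm at most $\eta|\hat x-x^\star|+C2^{-i}$. Hence $|w(\hat u)-w(u^\star)|\le C2^{-i}$, and $\ell(\hat u)-\ell^\star\le C2^{-i}$. ∎

In particular $\ell^\star\le C$, so every $1$-optimal input satisfies $|u|+|F_N(u)|\le C$. We take $R_0$ larger than this bound.

### C. A single-shooting method

Let $\Theta(u)=(\Pi u,\pi F_N(u))$ and $\xi^\star=\Theta(u^\star)$. By (4), $|\xi^\star|\le\rho_0$ for a constant $\rho_0$.

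**Lemma III.3.** *The map $\Theta$ is a diffeomorphism onto $V^\perp\times E$, and $|\Theta^{-1}(\xi)|\le C(1+|\xi|)$. The function $J=\ell\circ\Theta^{-1}$ satisfies $cI\preceq\nabla^2J\preceq CI$ on the ball of radius $\rho_0+1$ around $\xi^\star$.*

*Proof.* A trajectory $W$ with $\Xi W=\xi$ is a solution of $W=\mathcal L^{-1}(b+e(W),\xi)$. The right-hand side is a global contraction for small $\eta$. Hence $W(\xi)$ exists, is unique and smooth, and satisfies

$$
|W|\le C(1+|\xi|),\qquad|DW|\le C,\qquad|D^2W|\le C\eta .
$$

Its input component is $\Theta^{-1}$. Furthermore,

$$
\nabla^2J=DW^\top H\,DW+\langle HW,D^2W\rangle .
$$

The first term lies between $cI$ and $CI$, by $\Xi\,DW=I$ and (2). On the ball, the second has norm at most $C\eta$. ∎

This suggests gradient descent on $J$.

> **Algorithm 1.** Inputs: stepsize $\gamma>0$, tolerance $\tau>0$, and $\xi^0=0$.
>
> For $i=0,1,\dots$
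> 1. Find $u^i$ with $|\Theta(u^i)-\xi^i|\le\tau$.
> 2. Set $\xi^{i+1}=\Theta(u^i)-\gamma\,D\Theta(u^i)^{-\top}\nabla\ell(u^i)$.

Step 2 is an exact gradient step on $J$ and takes one query. The difficulty lies in step 1. Fix a bounded target $\xi=(v,y)$ and define

$$
\varphi(z)=\pi F_N\big(v+(\Gamma|_V)^{-1}z\big)-y,\qquad z\in E .
$$

This map has a unique zero $z^\star$, with $|z^\star|\le C$, and is Lipschitz with constant $L=e^{CN}$. Step 1 amounts to finding $z$ with $|\varphi(z)|\le\tau$.

Identify $E$ with $\mathbb R^k$. If the unstable moduli are distinct, use an eigenbasis ordered by decreasing modulus. Write $z_{\le j}$ and $z_{>j}$ for the leading and trailing coordinates, and $\Delta$ for differences between two points.

**Lemma III.4 (Cone condition).** *The implication*

$$
|\Delta z_{\le j}|\ge|\Delta z_{>j}|\quad\Longrightarrow\quad|\Delta\varphi_{\le j}|\ge c|\Delta z|\tag{5}
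$$

*holds for $j=k$. If the unstable moduli are distinct, it holds for all $1\le j\le k$.*

*Proof.* Let $\pi_j$ be the spectral projection onto the $j$ eigenvalues of largest modulus. There are norms on its range and kernel, and numbers $\lambda_+>\max\{1,\lambda_-\}$, such that $A$ expands the range by at least $\lambda_+$ and the kernel by at most $\lambda_-$.

Let $\delta_n$ be the difference of the two state trajectories. Then $|\delta_d|\le C|\Delta z|$ and $\pi\delta_d=A_u^d\Delta z+O(\eta|\Delta z|)$. Under the hypothesis of (5), for small $\eta$,

$$
|\pi_j\delta_d|\ge c|\Delta z|,\qquad|(I-\pi_j)\delta_d|\le C_0|\pi_j\delta_d|,
$$

with $C_0$ independent of $\eta$.

For $n\ge d$ the inputs agree, so $\delta_{n+1}=A\delta_n+O(\eta|\delta_n|)$. If $|(I-\pi_j)\delta_n|\le C_0|\pi_j\delta_n|$, then

$$
|\pi_j\delta_{n+1}|\ge(\lambda_+-C\eta)|\pi_j\delta_n|,\qquad
|(I-\pi_j)\delta_{n+1}|\le(\lambda_-C_0+C\eta)|\pi_j\delta_n| .
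$$

For small $\eta$ the cone inequality therefore persists and $|\pi_j\delta_n|$ does not decrease. Taking $n=N$ proves (5). ∎

**Lemma III.5 (Root finding).** *For $\tau\le1/2$, step 1 can be performed with $e^{O(N)}\log(1/\tau)$ queries. If the unstable moduli are distinct, $O((N+\log1/\tau)^k)$ queries suffice. All query points are bounded independently of $N$ and $\tau$.*

*Proof.* It suffices to approximate $z^\star$ within $\tau/L$.

Suppose $z^\star$ lies in a known ball of radius $\rho$. Evaluate $\varphi$ on a $c\rho/(2L)$-net of the ball, which has $e^{O(N)}$ points. By (5) with $j=k$, the point with smallest $|\varphi|$ is within $\rho/2$ of $z^\star$. Repeating this step proves the first claim.

Now let the moduli be distinct. For fixed $z_{>j}$, the map $z_{\le j}\mapsto\varphi_{\le j}(z)$ is continuous and expands distances by at least the factor $c$. Its image is closed, and is open by invariance of domain. It is thus a homeomorphism of $\mathbb R^j$.

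Let $Z_j(z_{>j})\in\mathbb R^k$ be the unique point with these trailing coordinates at which $\varphi_{\le j}=0$, and let $Z_0$ be the identity. By (5), $Z_j$ is $\sqrt2$-Lipschitz. Since $Z_j(z^\star_{>j})=z^\star$, we also have $|Z_j(z_{>j})|\le C(1+|z_{>j}|)$.

We show by induction on $j$ that, for bounded $z_{>j}$ and $\delta\le1/2$, the point $Z_j(z_{>j})$ can be approximated within $\delta$ using $O((N+\log1/\delta)^j)$ bounded queries. The case $j=0$ is trivial. For $j\ge1$ put

$$
\psi(t)=\varphi_j\big(Z_{j-1}(t,z_{>j})\big).
$$

This function is continuous, and (5) gives $|\psi(t)-\psi(t')|\ge c|t-t'|$. It is therefore strictly monotone. Its root $t^\star$ is the $j$-th coordinate of $Z_j(z_{>j})$ and lies in a known bounded interval.

The induction hypothesis, with accuracy $c\delta/(8L)$, lets us evaluate $\psi$ within $c\delta/8$. A computed sign can then be wrong only if $|t-t^\star|\le\delta/8$. Bisection on the known interval, enlarged by one at each end, finds $t$ within $\delta/4$ of $t^\star$ in $O(\log1/\delta)$ steps. Approximating $Z_{j-1}(t,z_{>j})$ within $\delta/2$ completes the induction. Finally, $Z_k=z^\star$. ∎

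**Theorem III.6 (Single-shooting upper bounds).** *For $R\ge R_0$, Algorithm 1 finds an $\varepsilon$-optimal input with $e^{O(N)}\log^2(1/\varepsilon)$ first-order queries. If $k=0$ or the unstable moduli are distinct, it needs only*

$$
O\big(\log(1/\varepsilon)\,(N+\log1/\varepsilon)^k\big).
$$

*Proof.* By Lemma III.3, for a suitable constant $\gamma$, a gradient step on $J$ contracts the distance to $\xi^\star$ by a constant factor $\vartheta<1$ within the ball of radius $\rho_0+1$. Take $\tau\le1-\vartheta$. The errors $\epsilon_i=|\Theta(u^i)-\xi^\star|$ satisfy $\epsilon_0\le\rho_0+\tau$ and $\epsilon_{i+1}\le\vartheta\epsilon_i+\tau$, so the iterates remain in that ball.

Since $\ell(u^i)-\ell^\star\le C\epsilon_i^2$, it suffices to take $\tau=c\sqrt\varepsilon$ and $O(\log1/\varepsilon)$ iterations. Lemma III.5 bounds the cost of each iteration, and shows that all queries are admissible for a large enough constant $R_0$. ∎

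## IV. Lower Bounds

From now on $\eta\in(0,\eta_0]$ is fixed and constants may depend on it. We take $Q=0$ until Section IV-D, so that the answer to a query at $u$ is determined by the germ of $F_N$ at $u$.

We draw a problem at random and count the output as one more query. Averaging then gives a single bad problem for each randomized algorithm. An output with $\|u\|_\infty>R\ge R_0$ is not $1$-optimal and can be disregarded.

### A. Building problems with a hidden offset

Let $|A'-A|\le\eta/2$. Suppose that $A'$ has an invariant line or plane with an invariant complement. Choose a coordinate map $Y$ for this subspace and an embedding $\iota$ such that

$$
Y\iota=I,\qquad YA'=\hat AY,\qquad A'\iota=\iota\hat A .
$$

Given smooth maps $g_1,\dots,g_{N-1}$ and an orbit $s_{n+1}=g_n(s_n)$ with $s_N=0$, define

$$
\begin{aligned}
f_0(x)&=A'x-\iota s_1\langle\bar x,x\rangle/|\bar x|^2,\\
f_n(x)&=A'x+\iota\big(g_n(Yx+s_n)-s_{n+1}-\hat AYx\big),\qquad n\ge1 .
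\end{aligned}\tag{6}
$$

**Lemma IV.1.** *If $|Dg_n-\hat A|$, $|D^2g_n|$ and $|s_1|/|\bar x|$ are sufficiently small, independently of $N$, then (6) defines a problem in $\mathcal P_N(\eta)$. The variables $y_n=Yx_n+s_n$ obey*

$$
y_1=YA'\bar x+YBu_0,\qquad y_{n+1}=g_n(y_n)+YBu_n,\qquad y_N=Yx_N.\tag{7}
$$

*The remaining components $(I-\iota Y)x_n$ do not depend on the $g_n$.*

*Proof.* We have $f_n(0)=0$, and $De_n=A'-A+\iota(Dg_n-\hat A)Y$ for $n\ge1$. This gives the derivative bounds, and $e_0$ is linear and small. Applying $Y$ to (6) gives (7). Since $\iota Y$ commutes with $A'$ and $(I-\iota Y)\iota=0$, the remaining components follow the linear dynamics of $(A',B)$. ∎

The algorithm thus faces (7), with a known starting point, and must steer $y_N$ close to zero.

### B. One unstable mode

**Theorem IV.2 (Linear lower bound).** *If $A$ has a simple real eigenvalue $\lambda$ with $|\lambda|>1$, then $T(N,\varepsilon)=\Omega(N)$ for every fixed $R\ge R_0$ and $\varepsilon\le1$.*

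*Proof.* Use Lemma IV.1 with $A'=A$, $\hat A=\lambda$ and $|\bar x|=1$. Let $\lambda_1=(1+|\lambda|)/2$. Choose $\rho\ge1$ so large that every $1$-optimal input has $|y_N|\le\rho$, and that

$$
|\lambda y|-1-|YBu_n|\ge\lambda_1|y|\qquad\text{whenever }|y|>\rho,\ \|u\|_\infty\le R .
$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $[-\rho,\rho]$ and supported in $[-2\rho,2\rho]$. Take $\theta\in(0,1)$ small, and then an integer $m$ with $\lambda_1^m>2$ and $\theta|\lambda|^{m-1}\ge8\rho$.

Let $M=\lfloor(N-1)/m\rfloor$. At the *checkpoints* $n=jm$, $1\le j\le M$, set $g_n(y)=\lambda y+\alpha_j\chi(y)$, with the $\alpha_j$ independent and uniform on $[0,\theta]$. At all other times set $g_n(y)=\lambda y$. The orbit ending at $s_N=0$ satisfies $|s_n|\le\theta/(|\lambda|-1)$, so Lemma IV.1 applies for small $\theta$.

Say that a query *reaches* checkpoint $j$ if $|y_{jm}|\le2\rho$. Once $|y_n|>2\rho$, this remains true at all later times. Hence the reached checkpoints form an initial segment, and the answer depends only on their $\alpha_j$. Reveal each $\alpha_j$ when its checkpoint is first reached. The unrevealed values remain independent and uniform.

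Suppose a query reaches checkpoint $j<M$ for the first time. If $|y_{jm}|>\rho$, it does not reach $j+1$. Otherwise $y_{(j+1)m}$ equals $\lambda^{m-1}\alpha_j$ plus a term independent of $\alpha_j$. It then reaches $j+1$ with conditional probability at most $4\rho/(\theta|\lambda|^{m-1})\le1/2$.

Each query therefore reveals at most two new values in expectation. A $1$-optimal input reaches all $M$ checkpoints. By Markov's inequality, $q$ queries succeed with probability at most $2(q+1)/M$. ∎

### C. Two unstable modes of equal modulus

**Theorem IV.3 (Exponential lower bound).** *Suppose that $A$ has two unstable eigenvalues of equal modulus. There is $c>0$ such that the following holds for all large $N$, all $R\le e^{cN}$ and all $\bar x$ with $e^{-cN}\le|\bar x|\le1$.*

*For every randomized algorithm there is a problem in $\mathcal P_N(\eta)$, with initial state $\bar x$ and $|D^2e_n|\le e^{-cN}$, on which with probability at least $1-e^{-cN}$ each of the first $e^{cN}$ queries satisfies*

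$$
\min\big\{|F_N(u)|,\ \ell(u),\ |\nabla\ell(u)|\big\}\ge e^{cN}.
$$

By (4), $|u^\star|\le C|\bar x|$. The theorem therefore applies even when $u=0$ is an exponentially accurate initial guess.

The idea is as follows. In coordinates that rotate and grow with the unstable pair, the linear dynamics is the identity and late inputs are negligible. We straighten a secret curve, magnify the distance from it, and push nearby points along it. We then undo the magnification and the straightening. Outside an exponentially thin tube the net effect is the identity. The solution lies inside the tube, far upstream of the only known part of the curve.

*Proof.* **Step 1: normal form.** We choose $A'$ with $\hat A=\Lambda O$, where $\Lambda>1$ and $O$ is an orthogonal $2\times2$ matrix. There are three cases.

- If $A$ has a nonreal unstable eigenvalue, any sufficiently close matrix with simple spectrum will do.
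- If $A$ has a multiple real unstable eigenvalue, a small perturbation of a $2\times2$ block of its real Schur form creates a nonreal pair. This reduces to the first case.
- Otherwise $\pm\Lambda$ are simple eigenvalues for some $\Lambda>1$, and we take $A'=A$.

**Step 2: construction.** Fix $\theta\in(0,1)$ small enough for Lemma IV.1, with $1+\theta\le\sqrt\Lambda$ and $\lambda_0:=\Lambda(1-\theta)>1$.

Let $\chi:\mathbb R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. Let $\sigma$ be smooth and nondecreasing, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. Choose $\beta\in(0,1]$ with $\beta|\chi'|\le\theta$ and $\beta|\sigma'|\le\theta$. For a constant $\kappa\in(0,1/5]$ set

$$
r=\lfloor\kappa N\rfloor,\qquad S=(1+\theta)^r\le\Lambda^{r/2},\qquad M=\lfloor S^{1/3}\rfloor,\qquad h=\beta/M .
$$

We may assume $R\le\Lambda^{r/4}$ and $|\bar x|\ge\Lambda^{-r/2}$. The secret curve is the graph of

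$$
a(t)=\sum_{j=1}^M\alpha_j\,\sigma(-t/h-j+1),
$$

with the $\alpha_j$ independent and uniform on $[0,\beta h]$. The $j$-th term is zero to the right of the *cell* $I_j=[-jh,-(j-1)h]$, and equals $\alpha_j$ to its left. In particular $a(0)=0$, $|a'|\le\theta$ and $|a''|\le CM$.

Define maps of the plane by

$$
G_n(t,z)=\begin{cases}
(t,\ z-a(t)),&n=2r,\\
(t,\ (1+\theta)z),&2r<n\le3r,\\
(t+\beta\chi(z),\ z),&n=3r+1\quad\text{(the kick)},\\
(t,\ z/(1+\theta)),&3r+1<n\le4r+1,\\
(t,\ z+a(t)),&n=4r+2,
\end{cases}
$$

and let $G_n$ be the identity for all other $n$. Put

$$
g_n(y)=\Lambda^{n+1-r}O^{n+1}G_n\big(\Lambda^{r-n}O^{-n}y\big).
$$

Since $|DG_n-I|\le\theta$, we have $|Dg_n-\hat A|\le\Lambda\theta$. Only stages $n\ge2r$ are nonlinear, so $|D^2g_n|\le CM\Lambda^{-r}\le C\Lambda^{-5r/6}$.

The composition of all the $G_n$ sends $p^\star=(-\beta,a(-\beta))$ to the origin. The orbit ending at $s_N=0$ therefore has $s_n=\Lambda^{n-r}O^np^\star$ for $n\le2r$, and $s_n=0$ for $n\ge4r+3$. In particular $|s_1|/|\bar x|\le C\Lambda^{-r/2}$, and Lemma IV.1 applies for large $N$.

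**Step 3: what a query reveals.** In the coordinates $p_n=\Lambda^{r-n}O^{-n}y_n$, recursion (7) becomes

$$
p_{n+1}=G_n(p_n)+\omega_n,\qquad\omega_n=\Lambda^{r-n-1}O^{-n-1}YBu_n .
$$

The sum $\omega=\sum_{n\ge2r}|\omega_n|$ is at most $C\Lambda^{-3r/4}$. For large $N$ we thus have $\omega<h$ and $S\omega\le1$.

The *entry point* $p_{2r}=(t,z)$ is a known affine function of $u$. Call the query a *hit* if $|z-a(t)|\le3/S$. We make two observations.

(a) Just before the kick, the second coordinate differs from $S(z-a(t))$ by at most $S\omega\le1$. If the query is not a hit, the kick is therefore inactive for all nearby inputs. With the kick inactive,

$$
p_{4r+3}=\big(t+l_1,\ z+l_2+a(t+l_3)-a(t)\big),
$$

where the $l_i$ are known linear functions of $u$ and $|l_3|<h$. The germ of this expression depends only on the $\alpha_j$ whose cells meet $(t-h,t+h)$. There are at most three such cells.

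(b) The kick never decreases the first coordinate. Hence, hit or not, the germ of $p_{4r+3}$ depends only on the $\alpha_j$ whose cells meet $(t-h,\infty)$.

All stages from $4r+3$ on are linear and known. The germ of $p_{4r+3}$ thus determines the answer.

**Step 4: a simulated oracle.** At each query, reveal the $\alpha_j$ whose cells meet $(t-h,t+h)$. Call the query *informed* if every $\alpha_j$ whose cell meets $(t-h,\infty)$ has now been revealed, and *blind* otherwise. Answer informed queries truthfully. Answer blind queries as if the kick were absent.

By (a) and (b), these answers depend only on revealed values. Conditionally on the history of the simulated run, the unrevealed $\alpha_j$ thus remain independent and uniform.

For a blind query, some unrevealed $\alpha_j$ has its cell inside $[t+h,\infty)$. Then $a(t)$ equals $\alpha_j$ plus a term independent of $\alpha_j$. The conditional probability of a hit is at most $6/(S\beta h)=6M/(\beta^2S)$.

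Consider the first $q\le M/8$ queries. The probability that one of them is a blind hit is at most

$$
\frac{M^2}{\beta^2S}\le\beta^{-2}S^{-1/3}.
$$

Outside this event every simulated answer is true, by (a). The simulated run then coincides with the actual one.

**Step 5: every query escapes.** Assume there is no blind hit among these queries.

At most $3M/8$ values are revealed. An informed query must therefore have $t>-\beta/2$, since otherwise at least $M/2$ cells meet $(t-h,\infty)$. Hence $|p_{2r}-p^\star|\ge\beta/2$.

For a blind query, $3/S<|z-a(t)|\le2|p_{2r}-p^\star|$, because $a$ is $1$-Lipschitz and $p^\star$ lies on its graph.

In both cases $|p_{2r}-p^\star|\ge1/S$ for large $N$, and so

$$
|Yx_{2r}|=\Lambda^r|p_{2r}-p^\star|\ge\Lambda^{r/2}.
$$

Each $g_n$ expands distances by at least $\lambda_0$. Therefore

$$
|Yx_{n+1}|=|g_n(y_n)-g_n(s_n)+YBu_n|\ge\lambda_0|Yx_n|-CR .
$$

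Let $\lambda_1=(1+\lambda_0)/2$. Since $R\le\Lambda^{r/4}$, induction gives $|Yx_{n+1}|\ge\lambda_1|Yx_n|$ for all $n\ge2r$. Thus

$$
|Yx_N|\ge\lambda_1^{N/2}.\tag{8}
$$

The bound on $\ell$ follows from $P\succ0$, and the bound on $\nabla\ell$ from (4). As $M$ and $S$ grow exponentially in $N$, the theorem holds for a small enough $c$. ∎

**Remark IV.4 (Scope).** The same proof gives two extensions.

1. The oracle may also return all derivatives of positive order of $f_1,\dots,f_{N-1}$ along the trajectory, since Step 4 determines these as well. This covers Newton and Gauss–Newton steps computed by Riccati recursions and followed by open-loop simulation.
2. Suppose the model passes its inputs through a smooth saturation with values in $[-R,R]$. Any query can then be answered by the chain rule from a query in the box. The bound holds with no restriction on the query points.

### D. State costs and finite precision

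For $Q\ne0$, the exact value of $\ell$ carries information about the intermediate states. On the problems above, this information lies in digits of very low order.

**Theorem IV.5 (General state costs).** *Let $Q\succeq0$ be arbitrary, and suppose that $A$ has two unstable eigenvalues of equal modulus. Then the conclusion of Theorem IV.3 holds for an oracle that returns $\ell(u)$ and $\nabla\ell(u)$ with suitably chosen relative errors of at most $e^{-cN}$, the gradient error being measured in norm.*

*Proof.* Use the same construction and set

$$
\hat\ell(u)=\ell(u)-\tfrac12\sum_{n<4r+3}F_n(u)^\top QF_n(u).
$$

Since $s_n=0$ for $n\ge4r+3$, the germ of $\hat\ell$ is determined by that of $p_{4r+3}$. The omitted sum and its gradient are bounded by $C_1^r$ on the query box, with $C_1$ independent of $\kappa$. Choose $\kappa$ so small that $C_1^r\le\lambda_1^{N/4}$.

Let the oracle return $(\hat\ell,\nabla\hat\ell)$ when (8) holds, and the exact values otherwise. When (8) holds, both $\ell$ and $|\nabla\ell|$ are at least a constant multiple of $\lambda_1^{N/2}$, by $P\succ0$ and (4). The relative errors are thus at most $C\lambda_1^{-N/4}$.

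Run the simulation of Step 4 with the answers $(\hat\ell,\nabla\hat\ell)$. If there is no blind hit, Step 5 shows that every query satisfies (8). The simulated answers then agree with those of this oracle. ∎

**Remark IV.6.** For the oracle of Section II, some limit on precision is necessary. Suppose $A$, $B$ and $Q$ are invertible and $\eta$ is small. The exact Jacobian $DF_N(u)$ determines every $Df_n(x_n)$ with $n\ge1$. The exact gradient then determines every $x_n$ through the adjoint recursion. A sweep can be simulated with $N$ queries by fixing one input at a time, and Proposition III.2 gives a polynomial bound.

## V. Conclusions

Eliminating the states can make an optimal control problem exponentially harder, for every algorithm that sees only the resulting cost, terminal state and their derivatives. For minimum-energy control of nearly linear plants, this happens exactly when two unstable eigenvalues have equal modulus. Better search directions cannot remove the obstruction, whereas access to the individual stages does.

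Three questions remain open: *(i)* whether the exponential bound holds for time-invariant dynamics, since the construction uses time variation; *(ii)* whether it holds for unbounded queries without input saturation; and *(iii)* the exact polynomial degree when there are $k\ge2$ unstable eigenvalues of distinct moduli.
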